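\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{S}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{A short proof of the change of variable formula\\ for causal functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of the F\"ollmer--It\^o formula of Chiu \& Cont (2022) for $C^{1,2}$ causal functionals of a c\`adl\`ag path with finite quadratic variation. We regard the asymptotic error in the formula as a function of the time horizon. A single estimate shows that this function is right-continuous and has zero left derivative with respect to the quadratic variation, so it vanishes. The proof uses no weak convergence of measures and does not separate large jumps from small ones.
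\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Motivation}

F\"ollmer \cite{HF} discovered that It\^o's formula is a statement about a single c\`adl\`ag path $x$, valid as soon as $x$ has a quadratic variation $[x]$ along some sequence of partitions $\pi=(\pi_n)$. Using the derivatives of Dupire \cite{BD}, Cont \& Fourni\'e \cite{CF} obtained a version for functionals of the whole past of $x$, provided that the partitions exhaust the jump times. Chiu \& Cont \cite{CFC} introduced a class $C^{1,2}(\Lambda)$ of functionals for which this proviso is unnecessary. Their main theorem \cite[Thm.~5.14]{CFC} is the formula
\begin{align}
F(T,x_T)={}&F(0,x_0)+\int_0^T\D F(t,x_t)\,dt+\int_0^T\nabla_xF(t,x_{t-})\,dx\nonumber\\
&+\frac12\int_0^T\langle\nabla^2_xF(t,x_{t-}),d[x]^c(t)\rangle\nonumber\\
&+\sum_{0<t\leq T}\big(\Delta F(t,x_t)-\nabla_xF(t,x_{t-})\cdot\Delta x(t)\big),\label{eq:main}
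\end{align}
in which the $dx$-integral is a limit of left Riemann sums and the series converges absolutely.

The difficulty is to identify the limit of a sum of first order Taylor remainders with the last two terms of \eqref{eq:main}. The proof in \cite{CFC} follows F\"ollmer's scheme, as do those of the related formulas in \cite{CF,hirai}. This scheme has two parts. One is a limit theorem for quadratic sums with discontinuous weights. In \cite[\S2.2]{CFC} it is derived from four lemmas on vague convergence, a lemma of \cite{CF} and polarisation. The other is a splitting of the partition intervals according to whether they contain a jump larger than $\epsilon$. It requires a uniform bound on the oscillation of $x$ over the remaining intervals, and then an iterated limit in $n$ and $\epsilon$. Extensions of F\"ollmer's formula in other directions, such as \cite{hirai2,HV}, work under different hypotheses, and we know of no other proof of \eqref{eq:main} for $C^{1,2}(\Lambda)$.

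We replace both parts by one inequality. Let $e(t)$ be the upper limit, as $n\to\infty$, of the distance between the sum of the remainders before time $t$ and its expected limit, and put $a=\tr[x]$. Suppose that, between $s$ and $t$, the remainders agree with one \emph{fixed} quadratic form up to a relative error $c$. Then the definition of $[x]$ gives
\[
|e(t)-e(s)|\leq 2c\,\big(a(t)-a(s)\big).
\]
The zero form is always admissible with some constant $c$, so $e$ is right-continuous. Just to the left of $t$, the form $\frac12\nabla_x^2F(t,x_{t-})$ is admissible with $c$ as small as we wish. These two facts force $e=0$. All jumps are treated alike, and the dimension plays no role. Beyond the definitions, the proof needs only Taylor's formula in one variable and bounded convergence.

Several ingredients are borrowed. The framework is that of \cite{CFC}. The second order expansion along a partition is F\"ollmer's, and the reduction to horizontal and vertical increments of step paths comes from \cite{BD,CF,CFC}. Lemma~\ref{lem:qv} is due to Chiu \& Cont \cite{CC}. Lemma~\ref{lem:induction} is the classical argument behind Zygmund's monotonicity criterion for Dini derivatives \cite[Ch.~VI]{Saks}, a form of real induction \cite{Clark}. We include proofs of all of these steps. Our contribution is to apply the monotonicity argument to the error $e$, in Theorem~\ref{thm:qs}.

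\subsection{Outline}

Section~\ref{sec:prelim} contains the limit theorem, which involves no functionals. Section~\ref{sec:smooth} recalls the definitions of \cite{CFC}. Section~\ref{sec:ito} treats the time integral and states the two change of variable formulas of \cite{CFC}, for class $\X$ and for $C^{1,2}$. Their proofs are completed in Section~\ref{sec:proofs}. That section ends with an example, not needed for the proofs, which settles an ambiguity in the definition of $C^{1,2}(\Lambda)$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}

We write $D_m$ for the space of c\`adl\`ag maps $x:\R_+\to\R^m$, and set $x(0-):=x(0)$, $\Delta x(t):=x(t)-x(t-)$,
\[
x_t:=x(t\wedge\cdot),\qquad x_{t-}:=x_t-\Delta x(t)\I_{[t,\infty)}.
\]
Matrices carry the Frobenius inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. For $v\in\R^m$ we put $v^{\otimes2}:=vv^{\top}$, so that $|v^{\otimes2}|=\tr v^{\otimes2}=|v|^2$.

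Fix partitions $\pi_n=\{0=t^n_0<\dots<t^n_{k_n}\}$ whose last points tend to infinity and whose mesh tends to zero on compact sets. We write $t_i$ for $t^n_i$, and always take $n$ so large that $t^n_{k_n}$ exceeds the times considered. Let $t'_n$ be the last point of $\pi_n$ strictly before $t$, with $t'_n:=0$ if $t=0$. For $x\in D_m$, put
\[
\delta_n(t_i):=x(t_{i+1})-x(t_i),\qquad x^n:=\sum_{i<k_n}x(t_{i+1})\I_{[t_i,t_{i+1})},\qquad x^n_t:=(x^n)_t.
\]
Thus $\Delta x^n(t_i)=\delta_n(t_i)$ for $t_i>0$. As $x$ is c\`adl\`ag, $\delta_n(0)\to0$ and, for $t>0$,
\begin{equation}\label{eq:cell}
\delta_n(t'_n)\to\Delta x(t),\qquad \delta_n(u_n)\to0\quad\text{if }u_n\in\pi_n\setminus\{t'_n\},\ u_n\to t.
\end{equation}
Indeed, in the second case the two endpoints of the interval are both $<t$ or both $\geq t$. The same holds along subsequences.

\begin{Def}[Quadratic variation {\cite[Def.~2.1]{CFC}}]
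A path $x\in D_m$ belongs to $Q^\pi_m$ if the functions $q_n(t):=\sum_{t_i\leq t}\delta_n(t_i)^{\otimes2}$ have a limit $[x]$ in the Skorokhod topology. This means \cite[VI.1.14]{JS} that $[x]$ is c\`adl\`ag and that $q_n\circ\lambda_n\to[x]$ locally uniformly, for some increasing homeomorphisms $\lambda_n$ of $\R_+$ converging uniformly to the identity.
\end{Def}

\begin{Lem}[\cite{CC}]\label{lem:qv}
If $x\in Q^\pi_m$, then $[x](0)=0$ and, for every $t>0$,
\[
q_n(t'_n)\to[x](t),\qquad q_n(t'_n-)\to[x](t-).
\]
\end{Lem}

\begin{proof}
First, $[x](0)=\lim_n\delta_n(0)^{\otimes2}=0$. Put $s_n:=\lambda_n^{-1}(t'_n)$. Then $s_n\to t$, and both $q_n(t'_n)-[x](s_n)$ and $q_n(t'_n-)-[x](s_n-)$ tend to zero. This suffices if $[x]$ is continuous at $t$. Otherwise $\Delta q_n(\lambda_n(t))\to\Delta[x](t)\neq0$, so \eqref{eq:cell} forces $\lambda_n(t)=t'_n$, that is $s_n=t$, for all large $n$.
\end{proof}

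Consequently $[x]$ has positive semidefinite increments and $\Delta[x]=(\Delta x)^{\otimes2}$. The function $a:=\tr[x]$ is nondecreasing and right-continuous, and $\sum_{u\leq t}|\Delta x(u)|^2\leq a(t)$. The continuous part $[x]^c(t):=[x](t)-\sum_{u\leq t}\Delta x(u)^{\otimes2}$ also has positive semidefinite increments. The norm of such a matrix is at most its trace, so $|d[x]^c|\leq d\tr[x]^c$. Finally, for $0\leq s<t$ the lemma gives
\begin{equation}\label{eq:window}
\sum_{s\leq t_i<t'_n}\delta_n(t_i)^{\otimes2}\longrightarrow[x](t-)-[x](s)=\int_s^td[x]^c+\sum_{s<u<t}\Delta x(u)^{\otimes2}.
\end{equation}

\subsection{Quadratic Riemann sums}

\begin{Lem}\label{lem:induction}
Let $g:[0,T]\to\R$ be right-continuous. If for every $t\in(0,T]$ there is $s\in[0,t)$ with $g(t)\leq g(s)$, then $g(T)\leq g(0)$.
\end{Lem}

\begin{proof}
By right-continuity, the set $\{t:g(T)\leq g(t)\}$ contains its infimum. By hypothesis, this infimum cannot be positive.
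\end{proof}

The next theorem is the core of the proof.

\begin{Thm}\label{thm:qs}
Let $x\in Q^\pi_m$ and $T>0$, and let $H:(0,T]\to\R^{m\times m}$ be bounded and left-continuous. Let $r_n:\pi_n\cap[0,T]\to\R$ be functions such that:
\begin{itemize}
\item[(i)] $r(t):=\lim_nr_n(t'_n)$ exists for every $t\in(0,T]$;
\item[(ii)] there is a constant $C$ with $|r_n|\leq C|\delta_n|^2$ for all large $n$;
\item[(iii)] for every $t\in(0,T]$ and $\epsilon>0$ there is $s\in(0,t)$ such that, for all large $n$,
\[
|r_n(t_i)-\langle H(t),\delta_n(t_i)^{\otimes2}\rangle|\leq\epsilon|\delta_n(t_i)|^2\qquad\text{whenever }s\leq t_i<t'_n.
\]
\end{itemize}
Then $\sum_{0<t\leq T}|r(t)|<\infty$ and
\[
\sum_{t_i\leq T}r_n(t_i)\longrightarrow\int_0^T\langle H,d[x]^c\rangle+\sum_{0<t\leq T}r(t).
\]
\end{Thm}

\begin{proof}
Enlarge $C$ so that $|H|\leq C$. By (i), (ii) and \eqref{eq:cell} we have $|r|\leq C|\Delta x|^2$, so the series converges absolutely. For $t\in[0,T]$ define
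\[
E_n(t):=\sum_{t_i<t}r_n(t_i)-\int_0^t\langle H,d[x]^c\rangle-\sum_{0<u\leq t}r(u),\qquad e(t):=\limsup_n|E_n(t)|.
\]
Note that $e(0)=0$. A possible term with $t_i=T$ tends to zero by (ii) and \eqref{eq:cell}, so it is enough to show that $e(T)=0$.

\emph{The estimate.} Let $0\leq s<t\leq T$. Suppose that a matrix $A$ and a number $c$ satisfy $|H-A|\leq c$ on $(s,t)$ and, for all large $n$,
\begin{equation}\label{eq:frozen}
|r_n(t_i)-\langle A,\delta_n(t_i)^{\otimes2}\rangle|\leq c|\delta_n(t_i)|^2\qquad\text{whenever }s\leq t_i<t'_n.
\end{equation}
For $u\in(s,t)$, take $t_i=u'_n$ and let $n\to\infty$ to obtain
\[
|r(u)-\langle A,\Delta x(u)^{\otimes2}\rangle|\leq c|\Delta x(u)|^2.
\]
Put $M:=[x](t-)-[x](s)$. The two expressions for $M$ in \eqref{eq:window} give, respectively,
\begin{align*}
\limsup_n\Big|\sum_{s\leq t_i<t'_n}r_n(t_i)-\langle A,M\rangle\Big|&\leq c\tr M,\\
\Big|\int_s^t\langle H,d[x]^c\rangle+\sum_{s<u<t}r(u)-\langle A,M\rangle\Big|&\leq c\tr M.
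\end{align*}
These lines account for all of $E_n(t)-E_n(s)$ except $r_n(t'_n)-r(t)$, which tends to zero by (i). Hence
\begin{equation}\label{eq:key}
\limsup_n|E_n(t)-E_n(s)|\leq2c\,\big(a(t)-a(s)\big).
\end{equation}

\emph{Two applications.} By (ii), we may take $A=0$ and $c=C$ for any $s<t$. Thus $e$ is finite and $|e(t)-e(s)|\leq2C(a(t)-a(s))$, so $e$ is right-continuous.

Now fix $\epsilon>0$. For each $t\in(0,T]$, by (iii) and the left-continuity of $H$, we may take $A=H(t)$ and $c=\epsilon$ once $s<t$ is close enough to $t$. Then \eqref{eq:key} shows that $g:=e-2\epsilon a$ satisfies $g(t)\leq g(s)$. Lemma~\ref{lem:induction} yields $e(T)\leq2\epsilon a(T)$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{Rem}
Some uniformity, as in (iii), is needed in a result of this kind. Let $x=\I_{[1,\infty)}$, let $\tau_n$ be the last point of $\pi_n$ strictly before $1$, and put $f_n=\I_{(\tau_n-1/n,\tau_n]}$. The $f_n$ are left-continuous, uniformly bounded and converge pointwise to $0$, but $\sum_{t_i\leq2}f_n(t_i)\delta_n(t_i)^2=1$. So pointwise convergence of the weights, as assumed in \cite[Thm.~2.7(i)]{CFC}, is not sufficient. This does not affect the validity of \eqref{eq:main}: we shall see that the definition of $C^{1,2}(\Lambda)$ implies (iii).
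\end{Rem}

\section{Continuous and smooth functionals}\label{sec:smooth}

The definitions in this section are taken from \cite[\S3, \S4]{CFC}.

\begin{Def}[Generic sets and domains]\label{def:generic}
A non-empty set $\Omega\subset D_m$ is \emph{generic} if each $x\in\Omega$ has the following properties.
\begin{itemize}
\item[(i)] For each $T>0$, the path $x^n_T$ lies in $\Omega$ for all large $n$.
\item[(ii)] For each $t\geq0$, we have $x_t+v\I_{[t,\infty)}\in\Omega$ for all $v$ in some convex neighbourhood of $0$ that contains $-\Delta x(t)$.
\end{itemize}
The associated \emph{domain} is $\Lambda:=\{(t,x_t):t\geq0,\ x\in\Omega\}$, and a \emph{functional} is a map defined on $\Lambda$.
\end{Def}

By (ii), the whole segment from $x_{t-}$ to $x_t$ lies in $\Omega$. We write $F_-(t,x_t):=F(t,x_{t-})$ and $\Delta F:=F-F_-$.

\begin{Def}[Continuity]
A functional $F$ is \emph{left-continuous} if, for all $x\in\Omega$, $t\geq0$ and sequences $s_n\to t$,
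\begin{itemize}
\item[(L1)] $F(s,x_s)$ and $F(s,x_{s-})$ tend to $F(t,x_{t-})$ as $s\to t$, $s<t$;
\item[(L2)] $F(s_n,x^n_{s_n-})\to F(t,x_{t-})$ if $s_n\leq t'_n$, and $F(s_n,x^n_{s_n})\to F(t,x_{t-})$ if $s_n<t'_n$.
\end{itemize}
It is \emph{right-continuous} if, for the same data,
\begin{itemize}
\item[(R1)] $F(s,x_s)$ and $F(s,x_{s-})$ tend to $F(t,x_t)$ as $s\to t$, $s>t$;
\item[(R2)] $F(s_n,x^n_{s_n})\to F(t,x_t)$ if $s_n\geq t'_n$, and $F(s_n,x^n_{s_n-})\to F(t,x_t)$ if $s_n>t'_n$.
\end{itemize}
It is \emph{continuous} if it has all four properties. This is continuity in the $\pi$-topology of \cite[Def.~3.9, Rem.~3.12]{CFC}.
\end{Def}

The \emph{horizontal derivative} $\D F(t,x_t)$ is the right derivative of $h\mapsto F(t+h,x_t)$ at $0$. The \emph{vertical derivative} $\nabla_xF(t,x_t)$ is the derivative of $v\mapsto F(t,x_t+v\I_{[t,\infty)})$ at $0$, and $\nabla_x^2F:=\nabla_x\nabla_xF$. We call $F$ \emph{differentiable} if $\D F$ and $\nabla_xF$ exist everywhere on $\Lambda$.

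\begin{Def}[Local bounds and moduli]\label{def:modulus}
A functional $G$ is \emph{locally bounded} if, for each $x\in\Omega$ and $T\geq0$, there is $K$ such that $|G(t,x^n_t)|\leq K$ for all large $n$ and all $t\leq T$.

It has a \emph{modulus of vertical continuity} if, for each $x\in\Omega$, $T\geq0$ and $\rho>0$, there is an increasing $\omega:\R_+\to\R_+$ with $\omega(0+)=0$ such that
\[
|G(t,x^n_{t-}+v\I_{[t,\infty)})-G(t,x^n_{t-}+w\I_{[t,\infty)})|\leq\omega(|v-w|)
\]
for all large $n$, all $t\leq T$ and all $v,w\in\U_{t-}(x^n)$ of norm at most $\rho$. Here $\U_{t-}(x^n)$ is a convex set of admissible perturbations of $x^n_{t-}$ containing $0$ and $\Delta x^n(t)$, as provided by Definition~\ref{def:generic}(ii).
\end{Def}

\begin{Def}[The classes $\X$ and $C^{1,2}$]\label{def:classes}
Let $F:\Lambda\to\R$ be continuous and differentiable, with $\D F$ right-continuous and locally bounded, and $(\nabla_xF)_-$ left-continuous.
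\begin{itemize}
\item[(i)] $F\in\X(\Lambda)$ if, moreover, $\nabla_xF=(\nabla_xF)_-$.
\item[(ii)] $F\in C^{1,2}(\Lambda)$ if, moreover, $\nabla_x^2F$ exists on $\Lambda$ and has a modulus of vertical continuity, and $(\nabla_x^2F)_-$ is left-continuous and locally bounded.
\end{itemize}
\end{Def}

In (ii) the modulus is attached to $\nabla_x^2F$, which is the hypothesis invoked in the proofs of \cite[Thm.~5.14, Prop.~5.15]{CFC}. The wording of \cite[Def.~4.11]{CFC} attaches it to $(\nabla_x^2F)_-$, where it is no restriction at all for $t>0$. The following result, proved in Section~\ref{sec:proofs}, shows that the definition has to be read as in (ii).

\begin{Prop}\label{prop:modulus}
If the modulus in Definition~\ref{def:classes}(ii) is required of $(\nabla_x^2F)_-$ instead of $\nabla_x^2F$, then the series in \eqref{eq:main} need not converge absolutely for $x\in\Omega\cap Q^\pi_m$.
\end{Prop}

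\section{Change of variable formulas}\label{sec:ito}

Let $F$ belong to $\X(\Lambda)$ or to $C^{1,2}(\Lambda)$, and let $x\in\Omega$ and $T\geq0$. The pathwise integral is defined, when the limit exists, by
\begin{equation}\label{eq:integral}
\int_0^T\nabla_xF(t,x_{t-})\,dx:=\lim_nS_n,\qquad S_n:=\sum_{t_i\leq T}\nabla_xF(t_i,x^n_{t_i-})\cdot\delta_n(t_i).
\end{equation}
The corresponding Taylor remainders are $r_n(0):=0$ and
\begin{equation}\label{eq:remainder}
r_n(t_i):=\Delta F(t_i,x^n_{t_i})-\nabla_xF(t_i,x^n_{t_i-})\cdot\delta_n(t_i),\qquad0<t_i\leq T.
\end{equation}

\begin{Lem}\label{lem:time}
In this setting,
\[
S_n+\sum_{t_i\leq T}r_n(t_i)\longrightarrow F(T,x_T)-F(0,x_0)-\int_0^T\D F(t,x_t)\,dt.
\]
\end{Lem}

\begin{proof}
For large $n$ we have $x^n_T\in\Omega$, and $u\mapsto\D F(u,x^n_u)$ is bounded on $[0,T]$ and right-continuous by (R1). For $t\in[0,T]$ put
\[
h(t):=F(t,x^n_t)-\int_0^t\D F(u,x^n_u)\,du-\sum_{0<t_i\leq t}\Delta F(t_i,x^n_{t_i}).
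\]
Since $x^n$ jumps only on $\pi_n$, (L1) shows that $h$ is left-continuous. Since $x^n$ is constant immediately to the right of each point, $h$ has right derivative zero. Hence $h(T)=h(0)$, as one sees by applying Lemma~\ref{lem:induction} to $t\mapsto\pm h(T-t)-\epsilon t$ and letting $\epsilon\downarrow0$. In other words,
\[
\sum_{0<t_i\leq T}\Delta F(t_i,x^n_{t_i})=F(T,x^n_T)-F(0,x^n_0)-\int_0^T\D F(t,x^n_t)\,dt.
\]
The right side has the stated limit, by (R2) for $F$ and $\D F$ with constant sequences $s_n$, and by bounded convergence. The left side differs from $S_n+\sum_{t_i\leq T}r_n(t_i)$ by $\nabla_xF(0,x^n_{0-})\cdot\delta_n(0)$. This tends to zero, because its first factor converges by (L2) at $t=0$.
\end{proof}

The following are Theorems 5.8 and 5.14 of \cite{CFC}. Neither assumes that the partitions contain the jump times of $x$.

\begin{Thm}[Class $\X$ functionals]\label{thm:S}
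Let $F\in\X(\Lambda)$, $x\in\Omega$ and $T\geq0$. Then the limit \eqref{eq:integral} exists and
\[
F(T,x_T)=F(0,x_0)+\int_0^T\D F(t,x_t)\,dt+\int_0^T\nabla_xF(t,x_{t-})\,dx.
\]
\end{Thm}

\begin{Thm}[$C^{1,2}$ functionals]\label{thm:main}
Let $F\in C^{1,2}(\Lambda)$, $x\in\Omega\cap Q^\pi_m$ and $T\geq0$. Then the limit \eqref{eq:integral} exists, the series in \eqref{eq:main} converges absolutely, and \eqref{eq:main} holds.
\end{Thm}

\section{Technical proofs}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:S} and \ref{thm:main}}]
By Lemma~\ref{lem:time}, we only have to find the limit of $\sum_{t_i\leq T}r_n(t_i)$, and we may assume $T>0$. For large $n$ and $0<t_i\leq T$, put
\[
\varphi(\theta):=F\big(t_i,x^n_{t_i-}+\theta\delta_n(t_i)\I_{[t_i,\infty)}\big),\qquad\theta\in[0,1].
\]
This function is well defined by Definition~\ref{def:generic}, it is differentiable, and $r_n(t_i)=\varphi(1)-\varphi(0)-\varphi'(0)$. If $F\in\X(\Lambda)$, then $\varphi'$ is constant and $r_n=0$. This proves Theorem~\ref{thm:S}.

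Now let $F\in C^{1,2}(\Lambda)$ and $x\in\Omega\cap Q^\pi_m$, and put
\[
H_n(t):=\tfrac12\nabla_x^2F(t,x^n_{t-}),\qquad H(t):=\tfrac12\nabla_x^2F(t,x_{t-}).
\]
Choose $K$ and $\rho>0$ such that, for all large $n$, $|H_n|\leq K$ on $[0,T]$ and $|\delta_n|\leq\rho$ on $\pi_n\cap[0,T]$. The function $H$ is left-continuous by (L1). It is bounded on $(0,T]$, because $H(t)=\lim_nH_n(t'_n)$ by (L2). Let $\omega$ be the modulus of $\nabla_x^2F$ for $x$, $T$ and $\rho$. Taylor's formula gives $r_n(t_i)=\frac12\varphi''(\theta)$ for some $\theta\in(0,1)$, so
\begin{equation}\label{eq:taylor}
|r_n(t_i)-\langle H_n(t_i),\delta_n(t_i)^{\otimes2}\rangle|\leq\tfrac12\,\omega(|\delta_n(t_i)|)\,|\delta_n(t_i)|^2,\qquad0<t_i\leq T.
\end{equation}
We check the three hypotheses of Theorem~\ref{thm:qs}.

(i) Take $t_i=t'_n$ in \eqref{eq:remainder}. By (R2) for $F$, (L2) for $F$ and $(\nabla_xF)_-$, and \eqref{eq:cell},
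\[
r_n(t'_n)\longrightarrow\Delta F(t,x_t)-\nabla_xF(t,x_{t-})\cdot\Delta x(t).
\]

(ii) By \eqref{eq:taylor}, we may take $C=K+\omega(\rho)$.

(iii) Fix $t\in(0,T]$ and $\epsilon>0$. There is $s\in(0,t)$ such that $|H_n-H(t)|\leq\epsilon/2$ on $[s,t'_n]$ for all large $n$. Otherwise we could find $n_1<n_2<\cdots$ and $u_k\in[t-1/k,t'_{n_k}]$ with $|H_{n_k}(u_k)-H(t)|>\epsilon/2$. Setting $s_{n_k}:=u_k$, and $s_n:=t'_n$ for all other $n$, would then contradict (L2) for $(\nabla_x^2F)_-$.

If $s\leq t_i<t'_n$, then both $t_i$ and $t_{i+1}$ lie in $[s,t)$. Since $x(t-)$ exists, we can move $s$ closer to $t$ so that $\omega(|\delta_n(t_i)|)\leq\epsilon$ for all such $t_i$. Now \eqref{eq:taylor} gives (iii).

By Theorem~\ref{thm:qs}, the series in \eqref{eq:main} converges absolutely and $\sum_{t_i\leq T}r_n(t_i)$ tends to the sum of the last two terms of \eqref{eq:main}. By Lemma~\ref{lem:time}, $S_n$ converges and \eqref{eq:main} holds.
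\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:modulus}}]
Take $m=1$ and $\pi_n=2^{-n}\mathbb{Z}\cap[0,n]$. The function $f(v):=v^5\sin(v^{-2})$, $f(0):=0$, is twice differentiable on $\R$. Its positive zeros $c_1>c_2>\cdots$ satisfy
\[
c_k\asymp k^{-1/2},\quad c_k-c_{k+1}\asymp k^{-3/2},\quad|f'(c_k)|=2c_k^2,\quad|f''(c_k)|=14c_k.
\]
Let $\Omega$ consist of the paths $y\in D_1$ such that $f''\circ y$ is bounded and, for each $t>0$, $y$ is constant on some interval $(t-\eta,t)$ with $\eta>0$. This set is generic. Put $F(t,y_t):=tf(y(t))$.

The functional $y(t)$ satisfies (L1)--(R2). Hence so do $F$ and $\D F=f(y(t))$, and the latter is locally bounded. Next,
\[
(\nabla_xF)_-=tf'(y(t-)),\qquad(\nabla_x^2F)_-=tf''(y(t-)).
\]
Both are left-continuous: they vanish at $t=0$, and for $t>0$ the arguments of $f'$ and $f''$ in (L1) and (L2) are eventually equal to $y(t-)$. The second is locally bounded, since on $[0,T]$ the path $y^n$ takes only values of $y$. It is unchanged by vertical perturbations, so it has a modulus. Thus $F$ satisfies the modified definition.

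Define $(z_j)_{j\geq1}$ as follows. Start at $z_1=c_1$ and, for $k=1,2,\ldots$ in turn, make $2\lceil k^{3/2}\rceil+1$ steps back and forth between $c_k$ and $c_{k+1}$, ending at $c_{k+1}$. Let $x=0$ on $[0,1]$, $x=z_j$ on $[1+2^{-j},1+2^{1-j})$, and $x=z_1$ on $[2,\infty)$. Then $x\in\Omega$ and
\[
\sum_t\Delta x(t)^2\asymp\sum_kk^{3/2}k^{-3}<\infty.
\]
For large $n$, the nonzero increments of $x$ along $\pi_n$ are $\delta_n(1)=z_n$, which tends to zero, and $\delta_n(1+2^{-j}-2^{-n})=\Delta x(1+2^{-j})$ for $1\leq j<n$. So $q_n$ vanishes on $[0,1)$ and, after a delay of $2^{-n}$, converges uniformly to $\sum_{u\leq\cdot}\Delta x(u)^2$. Hence $x\in Q^\pi_1$. However, $\Delta F(t,x_t)=0$ for all $t$, while
\[
\sum_{t\leq2}|\nabla_xF(t,x_{t-})\Delta x(t)|\geq\text{const}\sum_kk^{3/2}k^{-1}k^{-3/2}=\infty.\qedhere
\]
\end{proof}

\end{document}
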